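# Removing the Discontinuity in the Stability Diagram of Thin-Shell Wormholes with Subluminal Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability diagram of a thin-shell wormhole diverges where the energy density and the pressure of the throat cancel. A fine-tuned variable equation of state is known to make the diagram continuous. We show that the tuning only hides the divergence. For every covariant fluid or elastic medium with inertia of definite sign, the absolute value of the diverging curve is a sharp lower bound on the largest squared sound speed of a radially stable throat. In Schwarzschild wormholes such media also have a dipole instability whose rate diverges at the same radius. We then remove the discontinuity, without tuning, by a shell made of an ordinary fluid and negative-mass dust. At any radius and for any prescribed subluminal sound speed, the throat can be made nonlinearly stable in spherical symmetry and, for Schwarzschild bulks, linearly stable against polar dipole perturbations. The Schwarzschild, extremal Reissner–Nordström and dilaton wormholes are treated as examples.

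## I. Introduction

Visser's thin-shell wormhole (TSW) joins two exterior spacetimes along a shell that carries all the exotic matter [1]. Poisson and Visser [2] studied its radial stability for a barotropic equation of state (EoS), in terms of $\beta^2=dp/d\sigma$. For Schwarzschild bulks of mass $m$, their marginal curve $\beta_c^2$ diverges at the throat radius $a=3m$, and no stable throat has $0\le\beta^2\le1$. They noted that the meaning of these facts cannot be decided without a microphysical model of the shell.

The discontinuity was later traced to the photon sphere, where a symmetric barotropic throat is unstable [3,4]. Varela [5] stabilized the Schwarzschild throat with a variable EoS, $p=P(\sigma,a)$. Forghani, Mazharimousavi and Halilsoy [6] showed that tuning $\partial P/\partial a$ makes the marginal curve continuous, also for asymmetric TSWs (ATSWs) and for charged and dilaton bulks. These laws are phenomenological, and recent studies still leave open whether $\beta$ is the speed of any wave [7,8].

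Can a covariant medium keep its sound speeds finite and its throat stable through the radius $a_{\rm ID}$ of the infinite discontinuity? We answer this for media made of any number of interacting fluid or elastic constituents. The answer depends on the signature of their inertia matrix.

- **(A)** If the inertia is definite, radial stability requires $v_{\max}^2\ge|\beta_c^2|$, where $v_{\max}$ is the largest sound speed. The bound is sharp, and the tuning of [6] does not avoid it.
- **(B)** For a Schwarzschild ATSW with $a>a_{\rm ID}$, every definite medium has a growing radial or dipole mode, whatever its sound speeds.
- **(C)** Two fluids with opposite signs of inertia remove the discontinuity. They give a stable throat at any radius, with an arbitrarily small sound speed.

The idea of two components with opposite signs comes from cosmology, where it allows dark energy to cross $p=-\rho$ [9], which a single scalar field generically cannot do [10]. Our description of the media, and the link between $\sigma+p$ and signal speeds, follow Ref. [11]. To our knowledge, (A)–(C) are new.

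Section II recalls the radial motion of the throat. Sections III, IV and V derive (A), (B) and (C), and Section VI concludes. We set $c=8\pi G=1$. A sum without an index runs over the two sides of the throat.

## II. Radial Motion of a TSW

We join the regions $r\ge a(\tau)$ of two spacetimes

$$ds_\pm^2=-f_\pm(r)\,dt^2+f_\pm^{-1}(r)\,dr^2+r^2d\Omega^2,\tag{1}$$

where $f_\pm>0$ are smooth and $\tau$ is the proper time of the throat. The bulks remain static during radial motion, as Birkhoff's theorem guarantees for Schwarzschild and Reissner–Nordström. Let $q_{ij}$ be the induced metric, and let both normals point toward increasing $r$. The junction conditions $S_{ij}=-\sum(K^\pm_{ij}-K^\pm q_{ij})$ [12] give

$$\sigma=-\frac2a\sum\sqrt{f_\pm+\dot a^2},\qquad p=\sum\left[\frac{\ddot a+f_\pm'/2}{\sqrt{f_\pm+\dot a^2}}+\frac{\sqrt{f_\pm+\dot a^2}}{a}\right].\tag{2}$$

They imply $d(a^2\sigma)=-2ap\,da$. We write $w=\sigma+p$. A static throat of radius $a$ has

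$$\sigma_0=-\frac{2F}{a^2},\qquad p_0=\frac{F'}{a},\qquad w_0=-\frac a2\sigma_0',\qquad F\equiv a\sum\sqrt{f_\pm}.\tag{3}$$

For the matter considered below, $\sigma$ and $p$ are functions of $a$ once the conserved quantities are fixed. We define the bulk modulus along the actual motion, and its critical value, by

$$B=-\frac a2\frac{dp}{da},\qquad B_c=-\frac a2p_0'=-\frac a2w_0'-w_0.\tag{4}$$

Linearizing the second of Eqs. (2) gives the radial frequency

$$\omega_0^2=\frac{2(B-B_c)}{a\sum f_\pm^{-1/2}}.\tag{5}$$

The condition $B>B_c$ is the criterion of Garcia, Lobo and Visser [13] in other variables.

This condition also gives nonlinear stability. The first of Eqs. (2) reads

$$U(a)+2a\sum\left(\sqrt{f_\pm+\dot a^2}-\sqrt{f_\pm}\right)=0,\qquad U\equiv a^2\sigma(a)+2F,\tag{6}$$

and $U'=-2a(p-p_0)$. At an equilibrium $a_0$ we have $U=U'=0$ and $U''=4(B-B_c)$. If $B>B_c$, then $U(a_0\pm\epsilon)>0$ for every small $\epsilon>0$. This inequality survives sufficiently small changes of the bulk parameters and of the conserved quantities of the shell. Since Eq. (6) requires $U\le0$, a nearby motion never reaches $a_0\pm\epsilon$, and Eq. (6) keeps $\dot a$ small as well.

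A barotropic fluid has $B=\beta^2w$, so its marginal curve is

$$\beta_c^2=\frac{B_c}{w_0}\simeq-\frac{a_{\rm ID}}{2(a-a_{\rm ID})}.\tag{7}$$

The last form follows from Eq. (4) near any simple zero $a_{\rm ID}$ of $w_0$.

*a. The Schwarzschild ATSW.* For masses $m_\pm>0$, put $s_\pm=\sqrt{1-2m_\pm/a}$, $\Sigma=s_++s_-$ and $\Pi=s_+s_-$. Then

$$p_0=\frac1{2a}\sum\left(s_\pm^{-1}+s_\pm\right),\qquad w_0=\frac{\Sigma}{2a}\left(\frac1\Pi-3\right),\qquad B_c=\frac1{8a}\sum\left(s_\pm^{-3}+3s_\pm\right).\tag{8}$$

Since $\Pi$ increases from $0$ to $1$, there is exactly one discontinuity, at $\Pi=1/3$. We have $w_0>0$ inside it and $w_0<0$ outside. For $k=\frac32+\sqrt3$, which obeys $4k^2=3+12k$,

$$B_c-kw_0=\frac1{8a}\sum s_\pm^{-3}\left(1-2ks_\pm^2\right)^2\ge0.\tag{9}$$

Hence $\beta_c^2\ge\frac32+\sqrt3$ for $a<a_{\rm ID}$, as in the symmetric case [2].

*b. The extremal Reissner–Nordström (ERN) ATSW.* Here $F=2a-m_+-m_-$, so

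$$p_0=\frac2a,\qquad B_c=\frac1a,\qquad a_{\rm ID}=m_++m_-.\tag{10}$$

In both examples $B_c>0$ at every radius.

## III. The Discontinuity for General Shell Matter

Consider a medium with $N$ constituents. The particles of the $I$-th constituent are labelled by points of a unit sphere, which defines a map $\varphi_I$ from the shell to that sphere. The Lagrangian $L$ is any smooth function of the $\varphi_I$ and of

$$X_{IJ}^{\alpha\beta}=q^{ij}\,\partial_i\varphi_I^\alpha\,\partial_j\varphi_J^\beta\tag{11}$$

that is invariant under simultaneous rotations and reflections of the label spheres. This class contains perfect fluids, mixtures with entrainment, elastic solids and their combinations, with any constant tension added.

In a spherical state each $\varphi_I$ equals the angular position, and $\sigma=-L$. The matter equations then hold automatically, because a sphere has no nonzero invariant vector field.

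Displace the constituents by $\pi=(\pi_1,\dots,\pi_N)$, and consider short waves along a local Cartesian direction $x$. Since $L$ is even in time derivatives, the principal part of the quadratic Lagrangian is

$$L_2=\tfrac12\dot\pi^TM\dot\pi-\tfrac12(\partial_x\pi)^TC\,\partial_x\pi,\tag{12}$$

with symmetric matrices $M$ and $C$. The sound speeds solve $\det(C-v^2M)=0$. We call the medium *definite* if the inertia matrix $M$ is positive or negative definite. Both ghost-free matter and the usual single exotic fluid with $w<0$ are definite.

The quantities $w$ and $B$ are found by locking all the constituents together. On such configurations $L$ is an isotropic function of a single $2\times2$ matrix $X$, which we normalize to the identity at equilibrium. To second order,

$$-L=\rho(n)+\tfrac12\mu\,(\operatorname{tr}X-2n),\qquad n=\sqrt{\det X},\tag{13}$$

where $\mu$ is a shear modulus. Radial motion has $n\propto a^{-2}$ and no shear. Therefore $\sigma=\rho$, $w=\rho'(1)$ and $B=\rho''(1)$.

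For a common displacement $(\pi^x,\pi^y)$ that depends on $\tau$ and $x$, we have to second order

$$n=1-\partial_x\pi^x-\tfrac12|\dot\pi|^2,\qquad \operatorname{tr}X-2n=|\partial_x\pi|^2 .$$

Consequently,

$$L_2=\tfrac12w|\dot\pi|^2-\tfrac12(B+\mu)(\partial_x\pi^x)^2-\tfrac12\mu(\partial_x\pi^y)^2.\tag{14}$$

Comparison with Eq. (12) shows that $(B+\mu)/w$ and $\mu/w$ are Rayleigh quotients of $C$ with respect to $M$.

Suppose that the medium is definite and has no gradient instability, so that all $v^2\ge0$. Then $w\ne0$, and both quotients lie in $[0,v_{\max}^2]$. Their difference gives

$$|B|\le v_{\max}^2|w|.\tag{15}$$

We combine this with Eqs. (5) and (7).

**Result A.** *At any radius with $B_c>0$, a definite medium with neither a gradient instability nor a growing radial mode satisfies*

$$v_{\max}^2\ge|\beta_c^2|.\tag{16}$$

*The bound is sharp. At $a_{\rm ID}$ itself, no definite medium is in equilibrium.*

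For sharpness, take any $v^2>|\beta_c^2|$ and a single constituent of the form (13), with $\rho(1)=\sigma_0$ and $\rho'(1)=w_0$. If $w_0>0$, choose the fluid with $\mu=0$ and $B=v^2w_0$. If $w_0<0$, choose the solid with $\mu=v^2w_0$ and $B=-\mu$. In both cases $v_{\max}=v$ and $B=v^2|w_0|>B_c$.

Now consider a variable EoS, with $\beta^2=\partial_\sigma P$ and $\gamma=-\partial_aP$. Its bulk modulus is

$$B=\beta^2w+\tfrac12a\gamma.\tag{17}$$

The tuning of [6] fixes $\gamma$ to the value of $2B_c/a$ at $a_{\rm ID}$, which we take to be positive. By Eq. (15), any definite medium with real sound speeds that reproduces this radial response has

$$v_{\max}^2\ge\left|\beta^2+\frac{a\gamma}{2w_0}\right|.\tag{18}$$

The right-hand side diverges at $a_{\rm ID}$. The tuning keeps $\beta^2$ finite, but $\beta$ is then no longer the speed of sound.

The tuned throat at $a_{\rm ID}$ is also generically unstable. There $U''=0$, $\sigma'=0$ and $\sigma''=2\gamma/a$, so

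$$U'''=-4\gamma\beta^2-2a\left(\partial_a^2P-p_0''\right).\tag{19}$$

For given $\partial_a^2P$, this vanishes at only one value of $\beta^2$. Otherwise $U<0$ on one side, where Eq. (6) has a solution with $|\dot a|\propto|a-a_{\rm ID}|^{3/2}$ to leading order. This solution tends to the equilibrium as $\tau\to-\infty$ and later leaves a fixed neighbourhood of it.

## IV. Dipole Perturbations

The divergence also appears in the spectrum of the self-gravitating throat. We show this for the Schwarzschild ATSW, whose polar dipole sector can be solved exactly.

Every polar $\ell=1$ vacuum perturbation of the Schwarzschild metric can be removed by a coordinate transformation [14]. We may therefore keep each bulk exact and displace its boundary by a proper distance $\zeta_\pm(\tau)Y$. Here $Y$ is a dipole harmonic of unit mean square, so that $\nabla_A\nabla_BY=-q_{AB}Y/a^2$ on the throat sphere. On each side, with $\partial_n=s\,\partial_r$,

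$$\delta q_{ij}=2\zeta YK_{ij},\qquad \delta K^i{}_j=-\nabla^i\nabla_j(\zeta Y)+\zeta Y\,\partial_nK^i{}_j .$$

The background values are $K^\tau{}_\tau=m/(a^2s)$ and $K^A{}_B=(s/a)\delta^A_B$. The angular trace of the perturbation is then $\delta K^A{}_A=6m\zeta Y/a^3$.

We change the shell coordinates by the vector field $\eta^\tau=as\dot\zeta Y$, $\eta^A=as\zeta\nabla^AY$. The induced metric takes the form

$$-(1+2\Phi Y)\,d\tau^2+a^2d\Omega^2,\qquad \Phi=as\ddot\zeta+\frac{m\zeta}{a^2s}.\tag{20}$$

This form fixes the dipole gauge completely, so the first junction condition says that $\Phi$ is the same on both sides. Define

$$z_\pm=-\frac{2s_\pm\zeta_\pm}{a},\qquad \nu_\pm=\frac{m_\pm}{a-2m_\pm},\qquad J_\pm=\frac{3m_\pm}{a^2s_\pm}.$$

Equation (20) and the junction condition $\sigma=-\sum (K^\pm)^A{}_A$ become

$$a^2\ddot z_\pm+\nu_\pm z_\pm=-2\Phi,\qquad \delta\sigma=Y\sum J_\pm z_\pm.\tag{21}$$

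For the matter we write $\pi_I=\frac12a^2\xi_I(\tau)\nabla Y$, which compresses the $I$-th constituent by the fraction $\xi_IY$. By isotropy, $M$ acts only on the index $I$. The quadratic Lagrangian in the metric (20), averaged over the sphere, is

$$\tfrac14a^2\dot\xi^TM\dot\xi-\tfrac12\xi^TD\xi-\Phi\,u^T\xi,$$

where $D$ is a symmetric matrix and $u$ is defined by $\delta\sigma=Yu^T\xi$. Hence

$$a^2M\ddot\xi+2D\xi=-2\Phi u,\qquad u^T\xi=\sum J_\pm z_\pm.\tag{22}$$

The other junction conditions follow from these. Let $E_{ij}$ be the difference between the material and the geometric surface stress. It is conserved, by the matter and Codazzi equations, and Eq. (22) gives $E_{\tau\tau}=0$. A polar dipole tensor has $E_{\tau A}\propto\nabla_AY$ and $E_{AB}\propto q_{AB}Y$. The time component of the conservation law therefore gives $E_{\tau A}=0$, and the angular component then gives $E_{AB}=0$.

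For locked constituents $\xi$ is proportional to $e=(1,\dots,1)$. The field $\nabla Y$ has no shear, and the integral of $n$ over the sphere is fixed. Equation (13) thus yields

$$e^TMe=u^Te=w_0,\qquad e^TDe=B.\tag{23}$$

Let $a>a_{\rm ID}$. Then $w_0<0$, so a definite medium has $M<0$. Equations (21) and (22) describe oscillators with a positive kinetic form and one linear constraint, whose multiplier is $\Phi$. The lowest eigenvalue $\lambda=a^2\omega^2$ is therefore the minimum of

$$\frac{-2\xi^TD\xi+\sum J_\pm\nu_\pm z_\pm^2}{-\xi^TM\xi+\sum J_\pm z_\pm^2}\tag{24}$$

subject to $u^T\xi=\sum J_\pm z_\pm$.

Since $\sum J_\pm/\nu_\pm=3\Sigma/a$, the trial values $\xi=e$ and $z_\pm=aw_0/(3\Sigma\nu_\pm)$ satisfy the constraint. They make the numerator equal to $-2B+aw_0^2/(3\Sigma)$. Equation (8) gives $|w_0|<\Sigma/a$ and $B_c>3\Sigma/(8a)$, so the numerator is negative whenever $B\ge B_c$. The denominator is $|w_0|+O(w_0^2)$, independently of the medium. Using Eq. (7) for the limit $a\to a_{\rm ID}$, we obtain the following.

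**Result B.** *In a Schwarzschild ATSW with $a>a_{\rm ID}$, every definite medium without a growing radial mode has an exponentially growing dipole mode. As $a\to a_{\rm ID}$, its squared growth rate obeys*

$$-\omega^2\ge\frac{1+o(1)}{a_{\rm ID}(a-a_{\rm ID})}.\tag{25}$$

For $a<a_{\rm ID}$, Eqs. (9) and (16) require $v_{\max}^2\ge\frac32+\sqrt3$. Thus no definite medium with real, subluminal sound speeds supports a stable Schwarzschild ATSW at any radius.

For equal masses and one constituent, the mode with $z_+=z_-$ has

$$\omega^2=\frac m{a^3}\left(\frac{6B}{w_0}+\frac{a-3m}{a-2m}\right).\tag{26}$$

With the tuned modulus (17), this behaves as $-1/[3m(a-3m)]$ near $3m$. The pole that the tuning removes from the radial diagram is still present in the dipole frequency.

## V. A Two-Fluid Shell

By Result A, a nondegenerate medium must have indefinite inertia to cure the divergence. Two constituents suffice. Take

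$$L=-\Lambda-n_1^{1+v^2}+n_2,\qquad 0<v\le1,\quad \Lambda\ge0,\tag{27}$$

where $n_1$ and $n_2$ are the suitably normalized proper densities of two conserved currents. The first two terms describe an ordinary fluid with a bag constant, which obeys the dominant energy condition. The last term is negative-mass dust. The two interact only through gravity, and their sound speeds are $v$ and $0$ at all densities.

The energy density and pressure are

$$\sigma=\Lambda+n_1^{1+v^2}-n_2,\qquad p=v^2n_1^{1+v^2}-\Lambda .$$

The two inertias are $w_1=(1+v^2)n_1^{1+v^2}>0$ and $w_2=-n_2<0$. Wherever $p_0+\Lambda>0$, the static conditions (3) have exactly one solution,

$$n_1^{1+v^2}=\frac{p_0+\Lambda}{v^2},\qquad n_2=\Lambda+n_1^{1+v^2}-\sigma_0>0.\tag{28}$$

Equilibrium thus fixes the two particle numbers and imposes no relation between the couplings $v$ and $\Lambda$. Since $n_I\propto a^{-2}$ during radial motion,

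$$B=v^2w_1=(1+v^2)(p_0+\Lambda).\tag{29}$$

The throat is radially stable for $v^2>v_c^2$, where

$$v_c^2=\frac{B_c}{p_0+\Lambda}-1.\tag{30}$$

This marginal curve replaces Eq. (7). It is smooth through every zero of $w_0$, and $v$ is the true speed of sound. On any compact interval of radii, a sufficiently large $\Lambda$ makes $v_c^2$ negative throughout.

For Schwarzschild bulks we can also solve the dipole sector. Now $M={\rm diag}(w_1,w_2)$, $D={\rm diag}(B,0)$ and $u=(w_1,w_2)$. Equations (21) and (22) describe four oscillators with one constraint. Because

$$w_1+w_2-\sum J_\pm=-\sum\frac1{as_\pm}<0,\tag{31}$$

differentiating the constraint twice determines $\Phi$, and three degrees of freedom remain. Each zero of

$$\mathcal G(\lambda)=\frac{w_1}{\lambda-2v^2}+\frac{w_2}{\lambda}-\sum\frac{J_\pm}{\lambda-\nu_\pm}\tag{32}$$

gives a mode with $\Phi\neq0$ and $a^2\omega^2=\lambda$. If $d$ of the four poles coincide, there are also $d-1$ modes with $\Phi=0$ at that positive value of $\lambda$.

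Let $\nu=\max\nu_\pm$ and $\lambda_*=2+2\nu$, so that $\lambda_*$ lies above all the poles. Suppose that

$$B\ge B_1\equiv(1+\nu)\sum\left(J_\pm+\frac1{as_\pm}\right).\tag{33}$$

Using $\lambda_*-\nu_\pm>\lambda_*/2$ and Eq. (31), we find

$$\lambda_*\mathcal G(\lambda_*)>w_0+\frac{2B}{\lambda_*}-2\sum J_\pm=\frac{B-B_1}{1+\nu}\ge0.$$

Since $w_1\ge B>\sum J_\pm$, the pole at $2v^2$ has a positive residue even if it coincides with others. The remaining distinct poles, $0=\lambda_1<\dots<\lambda_j$, have negative residues.

Consider the $j$ intervals $(\lambda_1,\lambda_2),\dots,(\lambda_j,\lambda_*)$. On each of them, $\mathcal G$ is negative near the left end and positive near the right end. At most one contains the pole $2v^2$, so at least $j-1$ contain a zero. A further zero lies above $\lambda_*$, because Eq. (31) makes $\mathcal G$ negative for large $\lambda$.

We have found $j$ distinct positive zeros, and coinciding poles supply $3-j$ further modes. These are three independent modes with $\omega^2>0$, so every polar dipole perturbation is bounded. Finally, $1+\nu>1/(2s_\pm^2)$ gives $B_1>\frac1{2a}\sum s_\pm^{-3}>B_c$. Condition (33) therefore implies radial stability too.

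**Result C.** *Fix any $v\in(0,1]$, any two bulks of the form (1), and any compact interval of radii on which $f_\pm>0$. For every sufficiently large $\Lambda$, the Lagrangian (27) supports a static throat at each radius of the interval, and each of these throats is nonlinearly stable in spherical symmetry. For Schwarzschild bulks, the condition $(1+v^2)(p_0+\Lambda)\ge B_1$ ensures both this and linear stability against polar dipole perturbations.*

One may also promote $\Lambda$ to an integration constant by means of a two-form potential on the shell, which has no local degrees of freedom [15]. A single Lagrangian then serves all masses and all radii. In the first two examples below, $\Lambda$ is not needed at all.

*a. The Schwarzschild ATSW.* Take $\Lambda=0$ and $v^2=1/2$, so that the ordinary fluid is radiation in two space dimensions. Equation (8) and the inequality $\Sigma<1+\Pi$ give

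$$B-B_c=\frac{\Sigma}{8a\Pi^3}\left(3\Pi^3+6\Pi^2+3\Pi-\Sigma^2\right)>\frac{\Sigma\,(3\Pi-1)(1+\Pi)^2}{8a\Pi^3}.\tag{34}$$

Radiation and negative dust therefore stabilize the throat radially at every $a\ge a_{\rm ID}$, for all masses. At $a_{\rm ID}$ the difference $B-B_c$ tends to zero as $m_-/m_+\to0$. Hence no smaller $v$ works for all mass ratios when $\Lambda=0$.

For equal masses at $a=3m$, we have $B=2B_c$, $\nu_\pm=1$ and $w_1=-w_2=4J_\pm$. Equation (5) gives $9m^2\omega_0^2=1$. Equation (32) gives the three dipole values $9m^2\omega^2=1,1,2$. All these frequencies are real, at the radius where every barotropic throat is unstable.

*b. The ERN ATSW.* With $\Lambda=0$, Eqs. (10) and (30) give $v_c^2=-1/2$. The marginal curve is a horizontal line below the physical range. The throat is radially stable for all masses, all radii outside the horizons, and all $v\in(0,1]$.

*c. The dilaton TSW.* Replace $r^2d\Omega^2$ in Eq. (1) by $R(r)^2d\Omega^2$ on both sides, with $R'>0$. As in [6,16], we hold the bulk fields fixed. The junction conditions are Eqs. (2) with each explicit factor $1/a$ replaced by $R'/R$. Introduce

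$$\tilde\sigma=\sigma/R',\qquad \tilde p=p/R',\qquad d\tilde\tau=R'\,d\tau.\tag{35}$$

Then $dR/d\tilde\tau=\dot a$ and $d^2R/d\tilde\tau^2=\ddot a/R'$. The junction conditions reduce exactly to Eqs. (2), with $R$ as the radius.

The radial part of Result C therefore holds for the shell Lagrangian $R'L$. In the dilaton solution, $R'$ is positive and can be written as a function of the dilaton. It is thus an overall coupling to that field, which leaves the sound speeds unchanged. The throat can be stabilized at every radius, including the discontinuity radii found in [6], for every charge and dilaton coupling.

## VI. Conclusion

The discontinuity in the stability diagram occurs where the total inertia $\sigma+p$ of the shell vanishes while stability still demands a finite stiffness. In a medium with definite inertia, the sound speed must then diverge, and Eq. (16) is the exact bound. A tuned variable EoS realized by such a medium has the same divergence, which in the Schwarzschild case appears as an unbounded dipole growth rate. In the two-fluid shell, the inertias cancel while the stiffness of the ordinary fluid survives. The diagram is then continuous, the sound speeds are subluminal, and the couplings need only satisfy an inequality.

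Results A and B concern first-derivative Lagrangians intrinsic to the shell. They do not cover curvature terms or couplings to additional bulk fields. Result C uses negative-mass dust, which has negative kinetic energy, and we make no claim of stability for the radiative multipoles $\ell\ge2$. Instabilities are known there for ordinary fluid shells [17] and outside spherical Dirichlet walls [18], and they should be expected for wormhole throats as well.
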